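\documentclass{amsproc}

\usepackage{amssymb,enumerate,epigraph}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\no}[1]{\textbf{#1$^{\mathbf{o}}$.}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\lab}{\boldsymbol{\lambda}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\si}{\sigma}
\newcommand{\un}{\underline}

\begin{document}

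\title[Convolution powers on amenable groupoids]
{Green measures and convolution powers \\ on amenable groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measured groupoid is amenable exactly when it carries a system of absolutely
continuous probability measures whose convolution powers are asymptotically
invariant. We give a short proof of this theorem of
B\"uhler\,--\,Kaimanovich, which comes down to a telescoping identity and the
summation of a geometric series. The conclusion is also stronger: the deviations
of the convolution powers from invariance form a convergent series. The
characterizations of amenable groupoids and actions by the triviality of the
tail and Poisson boundaries follow.
\end{abstract}

\maketitle

\epigraph{That which is in locomotion must arrive at the half-way stage before
it arrives at the goal.}{\textit{Physics}, VI.9\\ \textsc{Aristotle}}

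\section*{Introduction}

\no1 By the criteria of Day \cite{Day57} and Reiter \cite{Rei65}, the
amenability of a second countable locally compact group is witnessed by an
\emph{asymptotically invariant} sequence of probability measures. The terms of
this sequence need not be related in any way. Furstenberg \cite{Fur73}
conjectured that an amenable group always carries a \emph{Liouville} random walk
(one whose bounded harmonic functions are constant). Kaimanovich\,--\,Vershik
\cite{KV83} and Rosenblatt \cite{Ros81} confirmed this by showing that the
sequence can be made up of the convolution powers of one measure.

Amenability was defined for group actions by Zimmer \cite{Zim78} and for
measured groupoids by Renault \cite{Ren80}. Kaimanovich \cite{Kai05} proved that
a groupoid with a fibrewise Liouville equivariant Markov chain is amenable, and
conjectured the converse. The conjecture was settled independently by
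Chu\,--\,Li \cite{CL18}, who also treat semigroupoids and the topological
category, and by B\"uhler\,--\,Kaimanovich \cite{BK20}, whose formulations and
notation we adopt.

\medskip

\no2 Both proofs descend from \cite[Theorem 4.3]{KV83}. The version in
\cite{BK20} starts from a sequence of Markov operators $P_n$ which satisfies the
\emph{integral strong asymptotic invariance} (ISAI) condition. This means that
the \emph{mean discrepancy} $\De(\nu,P_n)$, the $\nu$-average of the deviation
of $P_n$ from invariance, tends to $0$ for every finite absolutely continuous
measure~$\nu$ on the groupoid. One fixes weights $t_i$, and then times $k_i$ so
large that $(t_1+\dots+t_{i-1})^{k_i}$ is small. The operator $R_i=P_{n_i}$ is
chosen so that $QR_i$ has small discrepancy for every product $Q$ of at most
$k_i$ of its predecessors. The $k_i$-th power of $\sum t_jR_j$ is then expanded
into words. The words with no letter of index $\ge i$ go into an error term, and
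each of the others is cut at its first such letter. Finally, monotonicity takes
care of the times other than $k_i$.

This scheme remains in use for groups, see Wendt\,--\,Yamashita
\cite[Section~4]{WY26}, or, for versions with stopping times and records, Alpeev
\cite[Section~3]{Alp25} and Forghani\,--\,Frisch \cite[Section~4]{FF26}.

\medskip

\no3 The point of this note is that it is easier to estimate the \emph{sum} of
the discrepancies of all powers than to estimate selected powers one by one. Let
$\mf$ be a probability measure from the measure class of the groupoid.

\begin{namedthm*}{Theorem \ref{thm:sum}}
Any ISAI sequence $(P_n)$ of equivariant Markov operators with absolutely
continuous transition probabilities has a subsequence such that the operator
$P=\sum_{i\ge1}2^{-i}P_{n_i}$ satisfies $\sum_{k\ge1}\De(\mf,P^k)\le 1$.
\end{namedthm*}

The reason is that, for \emph{any} choice of the operators $R_i=P_{n_i}$,
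\begin{equation} \label{eq:key}
\sum_{k\ge1}\De(\mf,P^k) \le \sum_{i\ge1}\De(\nu_i,R_i) \;,
\end{equation}
where $\nu_i$ is a \emph{Green measure} of the partial sum
$A_{i-1}=\sum_{r<i}2^{-r}R_r$. This measure is finite because $A_{i-1}$ loses
mass, and it is known before $R_i$ has to be chosen. Hence the right-hand side
of \eqref{eq:key} can be made small by the very definition of the ISAI
condition.

The subsequence is still selected recursively, but with one test measure at each
step. The auxiliary times, the families of products, the sorting of words, the
error term and the appeal to monotonicity all disappear, and almost everywhere
convergence is a direct consequence of summability.

\medskip

\no4 The argument has the following debts. Looking for $P$ among the mixtures of
a sparse subsequence is the idea of \cite{KV83,Ros81}. The mean discrepancy and
the elementary facts in Lemma~\ref{lem:two} come from \cite{BK20}. Keeping track
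of the inverses $(I-A_i)^{-1}$ is the device behind Cohen's factorization
theorem \cite{Coh59}, with $I-P_n$ in the role of an approximate identity. The
link between factorization and Liouville measures on groups is due to Willis
\cite{Wil89,Wil90}, whose work is the closest to ours in spirit. A factorization
places a given measure in the range of $I-P$, which controls the Ces\`aro
averages of the powers of $P$. What we add is a term by term estimate of the
series $\sum_k P^k$, namely \eqref{eq:key}, which controls the powers themselves
and requires no Banach algebra.

\medskip

\no5 Section~\ref{sec:1} contains the definitions. In Section~\ref{sec:2} we
prove Theorem~\ref{thm:sum} and obtain from it the principal result of
\cite{BK20} (Theorem~\ref{thm:powers}) and its interpretation in terms of
boundaries (Theorem~\ref{thm:main}). Section~\ref{sec:3} deals with group
actions. No result of the papers mentioned above is used without proof. A reader
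who knows the setting may go directly to Sections~\ref{sec:two}
and~\ref{sec:proof}.

\section{Measured groupoids and amenability} \label{sec:1}

\subsection{Measured groupoids}

Let $\Gb$ be a measurable groupoid with the set of objects $X$. We write
$\un\gb$ and $\ov\gb$ for the \textsf{source} and the \textsf{target} of
$\gb\in\Gb$, and identify objects with their identity morphisms. Thus $x$ is a
point of the \textsf{fibre} $\Gb^x=\{\gb:\ov\gb=x\}$, and left multiplication by
$\gb$ is a bijection $\Gb^{\un\gb}\to\Gb^{\ov\gb}$.

By a \textsf{system} of measures we mean a family of measures on the fibres
$\Gb^x$ which depends measurably on $x$. A \textsf{Haar system}
$\lab=\{\la^x\}$ is one such that $\gb\la^{\un\gb}=\la^{\ov\gb}$ for all $\gb$,
and some non-negative measurable function has integral $1$ over each fibre. For
a measure $\ka$ on $X$ put $\lab\star\ka=\int\la^x\,d\ka(x)$. The triple
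$(\Gb,\lab,\ka)$ is a \textsf{measured groupoid} if the class of $\lab\star\ka$
is invariant under inversion.

As in \cite{BK20}, measure spaces are Lebesgue\,--\,Rokhlin spaces and measures
are $\si$-finite. The symbols $\prec$ and $\|\cdot\|$ stand for absolute
continuity and the total variation norm. We fix a probability measure $\mf$
equivalent to $\lab\star\ka$, and denote by $\ov\mf$ its image under the map
$\gb\mapsto\ov\gb\in X\subset\Gb$.

\subsection{Amenability}

We use Renault's definition in the same form as \cite{BK20}.

\begin{dfn} \label{dfn:am}
A measured groupoid $(\Gb,\lab,\ka)$ is \textsf{amenable} if there are systems
of probability measures $\theta_n^x\prec\la^x$ such that
$$
\int \bigl\| \gb\,\theta_n^{\un\gb} - \theta_n^{\ov\gb} \bigr\| \,d\nu(\gb)
\xrightarrow[n\to\infty]{} 0
$$
for every finite measure $\nu\prec\lab\star\ka$.
\end{dfn}

\section{Markov operators and asymptotic invariance of their powers}
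\label{sec:2}

\subsection{Equivariant operators}

Markov operators act on measures on the right, so that $\de_\gb P$ is the
transition probability from the point $\gb$. A Markov operator $P$ on $\Gb$ is
\textsf{equivariant} \cite{Kai05} if each $\de_\gb P$ is concentrated on
$\Gb^{\ov\gb}$, and $\de_{\gb\hb}P=\gb(\de_\hb P)$ whenever $\gb\hb$ is defined.
The formulas
$$
\theta^x=\de_xP \;, \qquad \de_\gb P=\gb\,\theta^{\un\gb}
$$
identify equivariant Markov operators with systems of probability measures, and
the product of operators with the \textsf{convolution} of systems.

We call an equivariant Markov operator \textsf{admissible} if
$\de_\gb P\prec\la^{\ov\gb}$ for all $\gb$, or, equivalently, if
$\theta^x\prec\la^x$ for all $x$. Products and countable convex combinations of
admissible operators are admissible.

\subsection{Asymptotically invariant powers}

\begin{dfn}[\cite{BK20}]
The \textsf{discrepancy} of an admissible operator $P$ at $\gb\in\Gb$ and its
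\textsf{mean discrepancy} with respect to a finite measure $\nu$ are
$$
\De(\gb,P)=\|(\de_\gb-\de_{\ov\gb})P\| \;, \qquad
\De(\nu,P)=\int\De(\gb,P)\,d\nu(\gb) \;.
$$
A sequence $(P_n)$ is \textsf{ISAI} if $\De(\nu,P_n)\to0$ for every finite
measure $\nu\prec\lab\star\ka$.
\end{dfn}

Since $\De(\gb,P)=\|\gb\,\theta^{\un\gb}-\theta^{\ov\gb}\|$,
Definition~\ref{dfn:am} asks precisely for an ISAI sequence of admissible
operators. Discrepancies do not exceed $2$, so that a sequence is ISAI as soon
as its discrepancies tend to $0$ almost everywhere. The next theorem is proved
in Section~\ref{sec:proof}.

\begin{thm} \label{thm:sum}
For any ISAI sequence $(P_n)$ of admissible operators there are indices
$n_1<n_2<\cdots$ such that the admissible operator
$P=\sum_{i\ge1}2^{-i}P_{n_i}$ satisfies
$$
\int\sum_{k\ge1}\De(\gb,P^k)\,d\mf(\gb) \le 1 \;.
$$
In particular, $\De(\gb,P^k)\to0$ for $(\lab\star\ka)$-a.e.\ $\gb$, and the
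sequence $(P^k)$ is ISAI.
\end{thm}

It contains the principal result of \cite{BK20}.

\begin{thm} \label{thm:powers}
For a measured groupoid $(\Gb,\lab,\ka)$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item
it is amenable;
\item
there are systems of probability measures $\theta_n^x\prec\la^x$ such that
$$
\bigl\|\gb\,\theta_n^{\un\gb}-\theta_n^{\ov\gb}\bigr\|\to0
\qquad\text{for $(\lab\star\ka)$-a.e.\ } \gb \;;
$$
\item
condition \textup{(ii)} is satisfied by the convolution powers of one system.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:sum} gives (i)$\implies$(iii). Condition (iii) is a special
case of (ii), and (ii)$\implies$(i) by bounded convergence.
\end{proof}

\subsection{Two properties of admissible operators} \label{sec:two}

\begin{lem}[cf.\ {\cite[Section 2.3]{BK20}}] \label{lem:two}
Let $R$ be an admissible operator. Then
\begin{enumerate}[{\rm (i)}]
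\item
$(\mf+\ov\mf)R\prec\lab\star\ka$;
\item
$\|(\alpha-\beta)R\|\le\De(\alpha+\beta,R)$ for any two finite measures
$\alpha,\beta$ of equal mass concentrated on the same fibre $\Gb^x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $N$ is $(\lab\star\ka)$-null, then $\la^{\ov\gb}(N)=0$ for $\mf$-a.e.\
$\gb$, and for these $\gb$ both $\de_\gb R$ and $\de_{\ov\gb}R$ vanish on $N$.

(ii) As the masses are equal,
$(\alpha-\beta)R=\int(\de_\hb-\de_x)R\;d(\alpha-\beta)(\hb)$. Now take norms.
\end{proof}

\subsection{Summing the powers (proof of Theorem~\ref{thm:sum})}
\label{sec:proof}

We choose the operators $R_i=P_{n_i}$ one after another, and write
$$
A_0=0 \;, \qquad A_i=A_{i-1}+2^{-i}R_i \;,
$$
so that $A_i$ is $1-2^{-i}$ times an admissible operator. Once $A_{i-1}$ is
known, form the \textsf{Green measure}
$$
\nu_i=\mf+\sum_{j\ge1}(\mf+\ov\mf)A_{i-1}^j \;.
$$
It is finite, since the masses of its terms decrease geometrically, and
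$\nu_i\prec\lab\star\ka$ by Lemma~\ref{lem:two}(i). By the ISAI condition we can
therefore take $n_i>n_{i-1}$ (where $n_0=0$) with
$$
\De(\nu_i,R_i)\le2^{-i} \;.
$$

The operators $A_i$ converge to $P$ in norm. Hence, for every $k\ge1$,
telescoping first in $i$ and then in the position of the factor gives
\begin{equation} \label{eq:tel}
P^k=\sum_{i\ge1}\bigl(A_i^k-A_{i-1}^k\bigr)
=\sum_{i\ge1}\;\sum_{j+l=k-1}2^{-i}A_{i-1}^j\,R_i\,A_i^l \;,
\end{equation}
where $j,l\ge0$, and all zeroth powers are the identity. Apply \eqref{eq:tel} to
$\si=\de_\gb-\de_{\ov\gb}$, take norms, and sum over $k$, which removes the
constraint on $j$ and $l$. Since $\|A_i^l\|=(1-2^{-i})^l$, we obtain
\begin{align*}
\sum_{k\ge1}\De(\gb,P^k)
&\le\sum_{i\ge1}\sum_{j\ge0}\bigl\|\si A_{i-1}^jR_i\bigr\|\,
\underbrace{\sum_{l\ge0}2^{-i}(1-2^{-i})^l}_{=\,1} \\
&\le\sum_{i\ge1}\Bigl[\De(\gb,R_i)
+\sum_{j\ge1}\De\bigl((\de_\gb+\de_{\ov\gb})A_{i-1}^j,R_i\bigr)\Bigr] \;.
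\end{align*}
The second inequality is Lemma~\ref{lem:two}(ii) for the measures
$\de_\gb A_{i-1}^j$ and $\de_{\ov\gb}A_{i-1}^j$, which are concentrated on
$\Gb^{\ov\gb}$ and have equal mass. The $\mf$-integral of the expression in
square brackets is $\De(\nu_i,R_i)$. Thus
$$
\int\sum_{k\ge1}\De(\gb,P^k)\,d\mf(\gb)
\le\sum_{i\ge1}\De(\nu_i,R_i)\le1 \;,
$$
and the theorem is proved. \qed

\begin{rem}
The same computation allows any weights $t_i>0$ with $\sum t_i=1$ in place of
$2^{-i}$, and gives any subexponential rate. Let $c_k>0$ satisfy
$c_k^{1/k}\to1$, and put $s_i=t_1+\dots+t_i<1$. Multiply the $j$-th term of
$\nu_i$ (counting $\mf$ as the zeroth) by $t_i\sum_{l\ge0}c_{j+l+1}s_i^l$. The
new measure has mass at most $2\sum_k kc_ks_i^{k-1}<\infty$, so that $R_i$ can
be chosen as before, and summing \eqref{eq:tel} with the coefficients $c_k$
yields
$$
\sum_{k\ge1}c_k\,\De(\mf,P^k)\le1 \;.
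$$
An exponential rate is impossible already on the group $\mathbb Z$. Indeed, for
any probability measure $\mu$ on it
$\|(\de_1-\de_0)*\mu^{*k}\|\ge2|\sin(u/2)|\,|\widehat\mu(u)|^k$ for all real
$u$, and $\widehat\mu(u)\to1$ as $u\to0$.
\end{rem}

\subsection{Triviality of the fibrewise boundaries}

An admissible operator $P$ determines a Markov chain $(\om_n)_{n\ge0}$ on each
fibre $\Gb^x$. We start it from a probability measure equivalent to $\la^x$, so
that the distributions of all $\om_n$ are absolutely continuous with respect to
$\la^x$. The \textsf{tail events} are those which for every $n$ can be written
as $T^{-n}F_n$, where $T$ is the shift on the path space and $F_n$ is
measurable. The \textsf{tail boundary} is trivial if all of them have
probability $0$ or~$1$. The chain is \textsf{Liouville}, or has trivial
\textsf{Poisson boundary}, if every $f\in L^\infty(\la^x)$ with $Pf=f$ is
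constant. We say that $P$ has one of these properties \textsf{fibrewise} if it
holds for $\ka$-a.e.\ $x$.

In \cite{BK20} the passage from Theorem~\ref{thm:powers} to boundaries relies on
Derriennic's 0--2 laws \cite{Der76}. Only their easy parts are needed, and we
include the standard arguments for completeness.

\begin{thm} \label{thm:main}
For a measured groupoid $(\Gb,\lab,\ka)$ the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item
it is amenable;
\item
some admissible operator has fibrewise trivial tail boundary;
\item
some admissible operator is fibrewise Liouville.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\implies$(ii). Take $P$ from Theorem~\ref{thm:sum}. For $\ka$-a.e.\ $x$ we
have $\De(\cdot,P^k)\to0$ $\la^x$-almost everywhere; fix such an $x$. Given a
tail event $F=T^{-n}F_n$, let $f_n(\gb)$ be the probability of $F_n$ for the
chain issued from $\gb$. As $F_n=T^{-k}F_{n+k}$, we have $f_n=P^kf_{n+k}$,
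whence
$$
|f_n(\gb)-f_n(x)|\le\De(\gb,P^k) \qquad \text{for all } \gb\in\Gb^x,\ k\ge1 \;.
$$
So $f_n$ is $\la^x$-a.e.\ constant. By the Markov property
$\Pb(F\,|\,\om_0,\dots,\om_n)=f_n(\om_n)$. Therefore $F$ is independent of
$(\om_0,\dots,\om_n)$ for every $n$, and hence of itself.

(ii)$\implies$(iii). If $f$ is bounded and $Pf=f$, then $f(\om_n)$ is a bounded
martingale. Its limit is tail measurable, hence constant, and then $f(\om_0)$ is
constant too.

(iii)$\implies$(i). Suppose that $P$ is Liouville on $\Gb^x$, and view
$L^1(\la^x)$ as a space of signed measures. The annihilator of the subspace
$\{\alpha-\alpha P:\alpha\in L^1(\la^x)\}$ consists of the constants. By the
Hahn\,--\,Banach theorem this subspace is dense in the space $L^1_0(\la^x)$ of
the elements of total mass $0$. The averages $Q_n=\frac1n(P+\dots+P^n)$ are
contractions with $\|(\alpha-\alpha P)Q_n\|\le2\|\alpha\|/n$, so that
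$\|\si Q_n\|\to0$ for all $\si\in L^1_0(\la^x)$. Taking
$\si=(\de_\gb-\de_x)P$, we find that $\De(\gb,PQ_n)\to0$ for all $\gb\in\Gb^x$.
Since this is true for $\ka$-a.e.\ $x$, the sequence of admissible operators
$PQ_n$ is ISAI.
\end{proof}

\section{Group actions} \label{sec:3}

\subsection{The groupoid of an action}

Let a second countable locally compact group $G$ with a left Haar measure $\la$
act on a measure space $(X,\ka)$ preserving the class of~$\ka$. The
\textsf{action groupoid} is $\Gb=G\times X$, where $(g,x)$ is an arrow from
$g^{-1}x$ to $x$, and $(g,x)(h,g^{-1}x)=(gh,x)$. Each fibre $\Gb^x$ is a copy of
$G$, and the measures $\la^x=\la$ turn $\Gb$ into a measured groupoid. The
action is \textsf{amenable} if this groupoid is.

\subsection{Random environments}

An admissible operator on the action groupoid is the same thing as a measurable
family $\{\theta^x\}_{x\in X}$ of probability measures $\theta^x\prec\la$ on
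$G$. Its chain on the fibre over $x$ moves from $g$ to $gh$, where $h$ has the
distribution $\mu^g=\theta^{g^{-1}x}$. This is the \textsf{random walk in the
environment} $\{\mu^g\}_{g\in G}$ determined by $x$. Under these identifications
Theorem~\ref{thm:main} becomes the last theorem of \cite{BK20}.

\begin{thm} \label{thm:actions}
For an action of $G$ on $(X,\ka)$ as above the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item
it is amenable;
\item
for some measurable family of probability measures $\theta^x\prec\la$ the random
walk in the environment $\{\theta^{g^{-1}x}\}_{g\in G}$ has trivial tail
boundary for $\ka$-a.e.\ $x$;
\item
for some such family this random walk is Liouville for $\ka$-a.e.\ $x$.
\end{enumerate}
\end{thm}

\begin{rem}
If $X$ is a point and $G$ is amenable, then Theorem~\ref{thm:sum} provides a
probability measure $\mu\prec\la$ with
$\sum_k\|g\mu^{*k}-\mu^{*k}\|<\infty$ for $\la$-a.e.\ $g$. The elements for
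which this series converges form a conull subgroup, which must be all of $G$.
This is a summable form of the theorem of Kaimanovich\,--\,Vershik and
Rosenblatt.
\end{rem}

\end{document}
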